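\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Nn}{-\R\times_{e^t}M^n}
\newcommand{\g}[2]{\langle #1,#2\rangle}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\av}{\operatorname{av}}

\begin{document}

\title[Constant mean curvature in steady state type spacetimes]
{Complete and Cauchy hypersurfaces with constant mean curvature in steady state type spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C42, 53C50}
\keywords{Steady state space, spacelike hypersurface, mean curvature, Cauchy hypersurface, null convergence condition}

\begin{abstract}
We study spacelike hypersurfaces with constant mean curvature $H$ in the spacetimes $\Nn$, where $M$ has non-negative Ricci curvature. The case $M=\R^n$ is the steady state space. We prove, in every dimension, that a complete hypersurface of this kind is a slice as soon as it is bounded away from the future infinity, even if only over bounded subsets of $M$. Albujer and Al\'\i as obtained this conclusion for surfaces lying between two slices. We also prove that the slices are the only spacelike Cauchy hypersurfaces with constant mean curvature. Both results rest on an optimal estimate, which needs no assumption on the height: every complete hypersurface has $H\geq 2\sqrt{n-1}/n$, and its hyperbolic angle satisfies $2\cosh\theta\leq nH+\sqrt{n^2H^2-4(n-1)}$. Examples show that the hypotheses cannot be dropped.
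\end{abstract}

\maketitle

\section{The steady state space and steady state type spacetimes}

Fix $n\geq2$, and let $\mathbb{S}^{n+1}_1$ be de Sitter space, the set of unit spacelike vectors in the Lorentz-Minkowski space $\R^{n+2}_1$. A past-pointing null vector $a$ singles out one half of it,
\[
\mathcal{H}^{n+1}=\{x\in\mathbb{S}^{n+1}_1:\g{x}{a}>0\},
\]
called the steady state space. The level sets $L_\tau=\{\g{x}{a}=\tau\}$, $\tau>0$, are flat and totally umbilical, with mean curvature $1$. With $e^t=\g{x}{a}$ as time coordinate, $\mathcal{H}^{n+1}$ becomes the case $M=\R^n$ of the following construction \cite[Section 4]{AA}.

Given a connected Riemannian manifold $M^n$, the \emph{steady state type spacetime} $\Nn$ is $\R\times M$ with the metric
\[
\g{}{}=-dt^2+e^{2t}\g{}{}_M=\frac{1}{y^2}\left(\g{}{}_M-dy^2\right),\qquad y=e^{-t},
\]
time-oriented by $\partial_t$. The future infinity corresponds to $y=0$ and the past infinity to $y=\infty$. The hypersurfaces $\{t\}\times M$ are called \emph{slices}. By \cite[Corollary 7.43]{ON}, the Ricci tensor of the spacetime is
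\begin{equation}\label{ricci}
\overline{\Ric}=n\g{}{}+\pi_M^*\Ric_M .
\end{equation}
Hence the null convergence condition is equivalent to $\Ric_M\geq0$.

Albujer and Al\'\i as \cite[Theorems 3 and 8]{AA} considered complete spacelike hypersurfaces with constant mean curvature $H$ lying between two slices. When $M$ has non-negative sectional curvature, they proved that $H=1$, and that the hypersurface is a slice if $n=2$. Theorem~\ref{main} below gives the second conclusion for all $n$. It requires only $\Ric_M\geq 0$, no bound towards the past, and only a local bound towards the future. In Theorem~\ref{cauchy}, completeness and the height bound are both replaced by a causal condition.

\section{Spacelike hypersurfaces in a steady state type spacetime}

Let $\psi:\Sigma^n\to\Nn$ be a connected immersed spacelike hypersurface. We write $N$ for its future-pointing unit normal, $A=-\overline{\nabla}N$ for its shape operator and $H=-\frac1n\operatorname{tr}A$ for its mean curvature. Let $h=\pi_\R\circ\psi$ be the height function, let $\Pi=\pi_M\circ\psi$, and put
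\[
f=e^{-h},\qquad W=-\g{N}{\partial_t}=\cosh\theta .
\]
We call $\Sigma$ a slice if $\psi$ is a covering map onto a slice.

We shall use two metrics on $\Sigma$. The symbols $\g{}{}$, $\|\cdot\|$, $\nabla$, $\Delta$ and the word \emph{complete}, unless qualified, refer to the induced metric. Since $\Pi$ is a local diffeomorphism, $g=\Pi^*\g{}{}_M$ is a second Riemannian metric, locally isometric to $M$. The symbols $|\cdot|$, $D$, $\dv$, $\Delta_g$, the distance $d$ and the balls $B(p,r)$ refer to $g$. We have
\begin{equation}\label{metrics}
\g{}{}=\frac{g-df^2}{f^2},\qquad W=\frac1{\sqrt{1-|Df|^2}},\qquad \frac{g}{W^2f^2}\leq\g{}{}\leq\frac{g}{f^2}.
\end{equation}
In particular $|Df|<1$, and $\|\nabla h\|^2=W^2-1$. Replacing $(g,f)$ by $(c^2g,cf)$, with $c>0$ constant, amounts to rescaling $M$ and translating $t$. It does not change $\g{}{}$, $W$ or $H$. We call this operation \emph{scaling}.

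As in \cite{AA}, $\Sigma$ is \emph{bounded away from the future (past) infinity} if $h$ is bounded from above (below). We say that $\Sigma$ \emph{does not reach the future infinity} if $h$ is bounded from above on $\Pi^{-1}(\Omega)$ for each bounded set $\Omega\subset M$. This weaker property is automatic for entire graphs over a complete manifold. Finally, $\Sigma$ is a \emph{Cauchy hypersurface} if it is embedded and every inextendible timelike curve meets it exactly once. It is then an entire graph over $M$.

The metric $g$ may be incomplete. As a substitute for its completeness, we call $\Sigma$ \emph{admissible} if, for each $p\in\Sigma$, the set
\[
K_p=\{x\in\Sigma: d(p,x)\leq f(x)\}
\]
is compact and each of its points is joined to $p$ by a minimizing $g$-geodesic. Note that $K_p$ contains the closed ball of center $p$ and radius $f(p)/2$.

\begin{lemma}\label{adm}
A spacelike hypersurface $\Sigma$ is admissible in each of the following cases.
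\begin{enumerate}
\item[(a)] $\Sigma$ is complete.
\item[(b)] $M$ is complete, $\Sigma$ is an entire graph, and no unit speed ray $\gamma$ of $M$ satisfies $f(\gamma(s))\geq s$ for all $s\geq0$.
\item[(c)] $M$ is complete and $\Sigma$ is a Cauchy hypersurface.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Scale so that $f(p)=1$. Let $\gamma:[0,L]\to\Sigma$ be a curve from $p$ to $x$, parametrized by $g$-arclength, with $L\leq f(x)+1/2$. Put $\phi=f\circ\gamma$. Since $|\phi'|<1$,
\[
\phi(s)\geq\max\{1-s,\;s-1/2\}\geq(1+s)/7,
\]
and
\[
\int_0^L(1-\phi'^2)\leq2\int_0^L(1-\phi')=2(L-f(x)+1)\leq3 .
\]
By the Cauchy-Schwarz inequality, the induced length $\int_0^L\sqrt{1-\phi'^2}/\phi$ of $\gamma$ is at most $7\sqrt3$. As $\Sigma$ is complete, all these curves lie in one compact set. Thus the closed set $K_p$ is compact, and the Arzel\`a-Ascoli theorem provides the minimizing geodesics.

(b) Here $g$ is complete, so we only need $K_p$ to be bounded. Along a unit speed minimizing geodesic from $p$ to a point of $K_p$ we have $f(\gamma(s))\geq s$, because $f$ is $1$-Lipschitz. If $K_p$ were unbounded, a limit of such geodesics would be a ray with the same property.

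(c) Suppose that a ray as in (b) exists. Consider the curve with $M$-component $\gamma(s)$ and $y$-component $s-e^{-s}$, on the interval where the latter is positive. It is timelike and inextendible, and it misses $\Sigma$ because $s-e^{-s}<f(\gamma(s))$. This is impossible, so (b) applies.
\end{proof}

\section{Spacelike hypersurfaces with constant mean curvature}

From now on $H$ is constant. Set $u=e^h$ and $v=uW$. The field $Y=e^t\partial_t$ satisfies $\overline{\nabla}_XY=e^tX$, and $\nabla u=vN-Y$ along $\Sigma$. The Gauss and Weingarten formulae give
\begin{equation}\label{first}
\nabla_X\nabla u=-vAX-uX,\qquad \nabla v=-A\nabla u .
\end{equation}
By the Codazzi equation and \eqref{ricci}, the divergence of $A$ evaluated on $\nabla u$ equals $-\overline{\Ric}(\nabla u,N)=-v\Ric_M(N^*,N^*)$, where $N^*$ is the projection of $N$ onto $M$. We obtain the known identities (cf.\ \cite{ARS})
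\begin{equation}\label{second}
\Delta u=nHv-nu,\qquad \Delta v=\left(\|A\|^2+\Ric_M(N^*,N^*)\right)v-nHu .
\end{equation}
By \eqref{metrics}, the induced Laplacian is
\begin{equation}\label{lap}
\Delta\phi=f^nW\dv(\mathcal{A}D\phi),\qquad
\mathcal{A}X=f^{2-n}W^{-1}\left(X+W^2g(Df,X)Df\right).
\end{equation}
The eigenvalues of $\mathcal{A}$ are $f^{2-n}W^{-1}$ and $f^{2-n}W$. Taking $\phi=u=1/f$, the first identity in \eqref{second} becomes
\begin{equation}\label{eqw}
\dv(f^{-n}WDf)=nf^{-n-1}\left(W^{-1}-H\right),
\end{equation}
or equivalently
\begin{equation}\label{eq}
\dv(WDf)=W\left(\Delta_gf+W^2D^2f(Df,Df)\right)=\frac{n(W-H)}{f}.
\end{equation}

A lower bound on $\Ric_M$ does not by itself bound the Ricci curvature of $\Sigma$ through the Gauss equation, so we cannot use the Omori-Yau maximum principle as in \cite{AA}. Instead we estimate $W$ directly from \eqref{eq}. The first step separates $\Sigma$ from the light cones of its own points.

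\begin{lemma}\label{barrier}
Let $\Ric_M\geq0$, and let $\Sigma$ be admissible with constant mean curvature $H$. There is a continuous function $F$ on $[0,\infty)$, depending only on $n$ and $H$, with $F(0)=1$ and $0<F'<1$ on $(0,\infty)$, such that
\[
f(x)\leq f(p)\,F\left(\frac{d(p,x)}{f(p)}\right)\qquad\text{for all }p,x\in\Sigma .
\]
\end{lemma}

\begin{proof}
Scale so that $f(p)=1$, and write $r=d(p,\cdot)$. For $c\geq c_0=4n|H|+2$ define
\[
\sigma_c(s)=c\,s^{1-n}(1+s)^{n-1/4},\qquad F_c(s)=1+\int_0^s\frac{\sigma_c}{\sqrt{1+\sigma_c^2}} .
\]
Then $\sigma_c(s)\geq c(1+s)^{3/4}$ and $1-F_c'\leq1/(2\sigma_c^2)$. Therefore
\[
s<1+s-c^{-2}\leq F_c(s)\leq 1+s .
\]
For fixed $s>0$, the value $F_c(s)$ increases strictly to $1+s$ as $c\to\infty$. We claim that $F=F_{c_0}$ works.

Suppose that $E=\{x\neq p:f(x)\geq F_{c_0}(r(x))\}$ is not empty. It is contained in $K_p$. It also avoids a neighborhood of $p$, since $|Df(p)|<1$ while $F_{c_0}'(s)\to1$ as $s\to0$. Thus $E$ is compact. On $E$ we have $f<1+r$, so each $x\in E$ determines a unique $c(x)\geq c_0$ with $f(x)=F_{c(x)}(r(x))$, and $c(x)$ is continuous. Let $c$ be its maximum, attained at $x_0$, and put $r_0=r(x_0)>0$. Then $f\leq F_c(r)$ on $\Sigma$, with equality at $x_0$.

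We now use Calabi's support function. Let $\gamma$ be a unit speed minimizing geodesic from $p$ to $x_0$, and let $0<\delta<r_0$. The point $x_0$ is not conjugate to $\gamma(\delta)$ along $\gamma$. So a local inverse of the exponential map defines a smooth function $\tilde r=\delta+|\exp_{\gamma(\delta)}^{-1}|$ near $x_0$. It satisfies $\tilde r\geq r$, $\tilde r(x_0)=r_0$ and $|D\tilde r|=1$. Since $\Ric_M\geq0$, also $\Delta_g\tilde r(x_0)\leq(n-1)/(r_0-\delta)$.

The function $F_c(\tilde r)$ touches $f$ from above at $x_0$. Hence $W(x_0)=\sqrt{1+\sigma^2}$, where $\sigma=\sigma_c(r_0)\geq c_0$. Comparing Hessians in \eqref{eq} and letting $\delta\to0$, we get at $x_0$
\[
\frac{n(\sigma-|H|)}{1+r_0}<\frac{n(W-H)}{f}\leq\sigma_c'(r_0)+\frac{n-1}{r_0}\,\sigma=\frac{(n-1/4)\,\sigma}{1+r_0}.
\]
This gives $\sigma<4n|H|$, a contradiction.
\end{proof}

The second step turns this separation into a pointwise bound, as in the estimates of Bartnik and Simon \cite{BS} in Minkowski space. We use the two-point method of Ishii and Lions \cite{IL}, whose compatibility with Ricci bounds is exploited in \cite{AX}. We localize it by placing a weight inside the length integral. In this way only the Laplacian of the weight has to be controlled, and not its Hessian.

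\begin{lemma}\label{gradient}
Let $\Ric_M\geq0$, and let $\Sigma$ be admissible with constant mean curvature $H$. Then $W\leq W_0$ for a constant $W_0=W_0(n,H)$.
\end{lemma}

\begin{proof}
Fix $p$ and scale so that $f(p)=1$. The closed ball $B=\{d(p,\cdot)\leq1/2\}$ is compact, and $1/2\leq f\leq3/2$ on it. By \eqref{eq},
\begin{equation}\label{M}
|\mathcal{M}|\leq\Lambda=2n(1+|H|)\ \text{ on }B,\qquad\text{where }\ \mathcal{M}=\Delta_gf+W^2D^2f(Df,Df).
\end{equation}
Define $\ell\in(0,1/64)$ by $1/(16\ell)=2\Lambda+n+69$. By Lemma~\ref{barrier}, there is $\varepsilon=\varepsilon(n,H)\in(0,1/2]$ such that
\begin{equation}\label{coarse}
f(x')-f(x)\leq(1-\varepsilon)\ell\qquad\text{whenever }x,x'\in B,\ d(x,x')\leq\ell .
\end{equation}

We need a smooth function $\eta$ on $B$ with
\[
|\eta|\leq1,\quad\eta(p)\geq\tfrac34,\quad\eta<0\text{ outside }B(p,\tfrac14),\quad|D\eta|\leq17,\quad\Delta_g\eta\geq-64n .
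\]
To construct it, embed a neighborhood of $B$ isometrically in a closed $n$-manifold, and consider there $\eta_0=1-32\min\{d(p,\cdot)^2,1/16\}$. This function is $16$-Lipschitz. By Laplacian comparison in $B$, it satisfies $\Delta_g\eta_0\geq-64n$ in the sense of distributions. Run the heat flow from $\eta_0$ for a short time. The flow preserves the last inequality and the bound $|\eta_0|\leq1$. As the time tends to zero, it converges uniformly to $\eta_0$, and it multiplies the Lipschitz constant by at most a factor tending to $1$. This yields $\eta$.

Put $\lambda=1-\varepsilon\eta$, and define $\omega$ on $[0,2\ell]$ by
\[
\omega(0)=0,\qquad\omega'(s)=1+\frac{\varepsilon}{2}-\frac{\varepsilon s}{4\ell}\in[1,2].
\]
For a curve $\gamma$ in $B$ from $x$ to $x'$, of $g$-length $L\leq\ell$, set
\[
J(\gamma)=f(x')-f(x)-\omega\left(\int_\gamma\lambda\,ds\right).
\]
We claim that $J\leq0$ for all such curves.

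Suppose not. By the Arzel\`a-Ascoli theorem and the lower semicontinuity of length, $J$ attains a positive maximum at some curve $\gamma$, with $L>0$. Since $\lambda\geq1-\varepsilon$ and $\omega(s)\geq s$, inequality \eqref{coarse} forces $L<\ell$. Moreover $\int_\gamma\lambda\,ds<f(x')-f(x)\leq L$, so $\lambda<1$ somewhere on $\gamma$. Hence $\gamma$ meets $B(p,1/4)$ and lies in the interior of $B$. Thus all small variations of $\gamma$ are allowed, and $\gamma$ is a smooth geodesic of the metric $\lambda^2g$.

Parametrize $\gamma$ by $g$-arclength on $[0,L]$, let $T=\gamma'$, and denote by $D^\perp\lambda$ the part of $D\lambda$ normal to $T$. Below, $\omega'$ and $\omega''$ are evaluated at $\int_\gamma\lambda\,ds$. The first variation of $J$ gives
\[
D_TT=\lambda^{-1}D^\perp\lambda\ \text{ along }\gamma,\qquad Df=\omega'\lambda\,T\ \text{ at }x\text{ and }x'.
\]
In particular, at both endpoints,
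\begin{equation}\label{Wlarge}
W^{-2}=1-(\omega'\lambda)^2\leq1-(1-\varepsilon)^2\leq2\varepsilon .
\end{equation}

Let $E_1,\dots,E_{n-1}$ be an orthonormal frame of the normal bundle of $\gamma$, parallel in that bundle, so that $D_TE_i=-\lambda^{-1}E_i(\lambda)T$. Under the variation $\exp_{\gamma(s)}(\tau E_i(s))$, the first derivative of $\int\lambda\,ds$ at $\tau=0$ vanishes. The second derivative is
\[
\int_0^L\left(D^2\lambda(E_i,E_i)-2\lambda^{-1}E_i(\lambda)^2-\lambda\,K_g(T\wedge E_i)\right)ds,
\]
where $K_g$ is the sectional curvature. We have $D^2\lambda(T,T)=(\lambda\circ\gamma)''-\lambda^{-1}|D^\perp\lambda|^2$. So the sum of these second derivatives is
\[
\int_0^L\left(\Delta_g\lambda-\lambda^{-1}|D^\perp\lambda|^2-\lambda\Ric_g(T,T)\right)ds-\Big[(\lambda\circ\gamma)'\Big]_0^L\leq(n+34)\varepsilon .
\]
Since $J$ is maximal at $\gamma$ and $\omega'\varepsilon\leq1$, it follows that
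\begin{equation}\label{trans}
\sum_iD^2f_{x'}(E_i,E_i)-\sum_iD^2f_x(E_i,E_i)\leq n+34 .
\end{equation}

Next, slide one endpoint at a time along the geodesic of $\lambda^2g$ that extends $\gamma$. At the endpoints $Df$ is orthogonal to $D_TT$, so $(f\circ\gamma)''=D^2f(T,T)$ there. The second derivative test shows that $D^2f_{x'}(T,T)$ and $-D^2f_x(T,T)$ are each bounded above by the value, at the corresponding endpoint, of
\begin{equation}\label{long}
\omega''\lambda^2+\omega'|D\lambda|\leq\varepsilon\left(34-\frac1{16\ell}\right)<0 .
\end{equation}
At the endpoints, $\mathcal{M}=\sum_iD^2f(E_i,E_i)+W^2D^2f(T,T)$. Combining \eqref{M}, \eqref{Wlarge}, \eqref{trans} and \eqref{long}, we arrive at
\[
-2\Lambda\leq\mathcal{M}(x')-\mathcal{M}(x)\leq n+34+34-\frac1{16\ell}=-2\Lambda-1 .
\]
This contradiction proves the claim.

Applying $J\leq0$ to short geodesics starting at $p$, we get
\[
|Df(p)|\leq\omega'(0)\lambda(p)\leq\left(1+\frac{\varepsilon}{2}\right)\left(1-\frac{3\varepsilon}{4}\right)\leq1-\frac{\varepsilon}{4}.
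\]
Therefore $W(p)^2\leq4/\varepsilon$.
\end{proof}

\begin{corollary}\label{volume}
Under the hypotheses of Lemma~\ref{gradient}, $\Sigma$ is complete, and the volume of its geodesic balls grows at most exponentially.
\end{corollary}

\begin{proof}
Denote the balls of the induced metric by $\mathcal{B}(p,r)$, and scale so that $f(p)=1$. On $B(p,1/2)$ we have $(2/(3W_0))^2g\leq\g{}{}\leq4g$. Hence
\[
B(p,r/2)\subset\mathcal{B}(p,r)\subset B(p,3W_0r/2)\qquad\text{for }r\leq1/(3W_0).
\]
So all induced balls of radius $1/(3W_0)$ are relatively compact, and $\Sigma$ is complete. The Bishop-Gromov inequality in $B(p,1/2)$ also gives $\vol\mathcal{B}(p,2r)\leq C\vol\mathcal{B}(p,r)$ for $r\leq1/(6W_0)$, with $C$ independent of $p$.

Fix a small $b>0$ and a maximal $b$-separated set for the induced distance, containing a given point $o$. Call two of its points neighbors if their distance is at most $3b$. By the doubling property, the number of neighbors of a point is uniformly bounded, and the balls of radius $b$ about neighbors have comparable volumes. Now $\mathcal{B}(o,kb)$ is covered by the balls of radius $b$ about the points reached from $o$ in at most $k$ steps. Its volume is therefore at most exponential in $k$.
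\end{proof}

\section{The optimal bound for the hyperbolic angle}

Corollary~\ref{volume} makes the weak maximum principle available. The following statement combines \cite[Theorem 9.1]{Gr} with the main result of \cite{PRS}.

\begin{lemma}\label{wmp}
Let $\Sigma$ be a complete Riemannian manifold with at most exponential volume growth. If $\phi\in\mathcal{C}^2(\Sigma)$ is bounded from above, there are points $p_k$ with $\phi(p_k)\to\sup\phi$ and $\Delta\phi(p_k)<1/k$.
\end{lemma}

\begin{theorem}\label{angle}
Let $\Ric_M\geq0$, and let $\psi:\Sigma^n\to\Nn$ be a complete spacelike hypersurface with constant mean curvature $H$. Then
\[
H\geq\frac{2\sqrt{n-1}}{n}\qquad\text{and}\qquad\cosh\theta\leq W_+:=\frac{nH+\sqrt{n^2H^2-4(n-1)}}{2}.
\]
\end{theorem}

\begin{proof}
Let $q(w)=w^2-nHw+n-1$. By Lemmas~\ref{adm} and~\ref{gradient}, $W^*=\sup W$ is finite. It suffices to prove $q(W^*)\leq0$. Indeed, this gives $nH\geq W^*+(n-1)/W^*\geq2\sqrt{n-1}$, and $W_+$ is the largest root of $q$. If $W^*=1$, then $h$ is constant, $H=1$ and $q(1)=0$. So assume $W^*>1$.

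At a point where $W>1$, put $e=\nabla h/\|\nabla h\|$ and $\kappa=-\g{Ae}{e}$. From \eqref{first} and \eqref{second} we get $\Delta h=-q(W)$ and
\[
\g{\nabla\log W}{e}=(\kappa-W)\frac{\sqrt{W^2-1}}{W}.
\]
Since $\log W=\log v-h$ and $\|A\|^2\geq\|Ae\|^2+(nH-\kappa)^2/(n-1)$, we also get
\begin{align*}
\Delta\log W&\geq\|A\|^2-\frac{nH}{W}-\left(1-\frac1{W^2}\right)\|Ae\|^2+q(W)\\
&\geq\frac{\kappa^2}{W^2}+\frac{(nH-\kappa)^2}{n-1}-\frac{nH}{W}+q(W).
\end{align*}
The last expression is convex in $\kappa$. At $\kappa=W$ its value is $\frac{n(W-H)q(W)}{(n-1)W}$ and its derivative is $\frac{2q(W)}{(n-1)W}$. Therefore
\[
\Delta\log W\geq\frac{q(W)}{n-1}\left(\frac{n(W-H)}{W}+\frac{2\g{\nabla\log W}{e}}{\sqrt{W^2-1}}\right).
\]

Suppose that $q(W^*)>0$. Then $W^*>H$. This is clear if $H\leq1$. If $H>1$, it holds because $q(1)$ and $q(H)$ are negative, so that $q<0$ on $[1,H]$. Hence there are positive constants $c$, $C$, $m$ such that, wherever $W$ is close enough to $W^*$,
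\[
\Delta\log W\geq2c-C\|\nabla\log W\|\geq c-m\|\nabla\log W\|^2 .
\]
At those points $\Delta W^m\geq mc$. In view of Corollary~\ref{volume}, this contradicts Lemma~\ref{wmp}.
\end{proof}

Both bounds are attained in $\mathcal{H}^{n+1}$. For $w>1$, the cone
\begin{equation}\label{cone}
f(x)=\sqrt{1-w^{-2}}\;|x|,\qquad x\in\R^n\setminus\{0\},
\end{equation}
has $W\equiv w$, and it solves \eqref{eq} exactly when $q(w)=0$. Its induced metric is that of a product of a line and a round sphere, so it is complete. These cones are the classical hyperbolic cylinders of de Sitter space. Taking $w=W_+$ gives equality for every $n$ and $H\geq2\sqrt{n-1}/n$, except for $n=2$, $H=1$, where the slices give equality.

For flat $M$, the lower bound on $H$ appears in \cite[Theorem 5]{AA} under additional hypotheses; see also \cite{Ak,Ra}. Pelegr\'\i n and Rigoli \cite{PR} excluded $H\leq0$, and proved $\cosh\theta\leq n-1$ for $0<H\leq1$, assuming $\Ric_M\geq0$ together with a volume growth condition on $\Sigma$. Theorem~\ref{angle} removes the volume condition and gives the best bound for each $H$. Note that $W_+=n-1$ when $H=1$.

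\section{Uniqueness of the slices}

We shall use the two halves of Moser's Harnack inequality, which hold at all scales under non-negative Ricci curvature \cite{SC}. We write $\av_B$ for the mean value over $B$ with respect to the volume of $g$.

\begin{lemma}\label{harnack}
Let $(\Sigma^n,g)$ be complete with non-negative Ricci curvature. Let $\mathcal{L}=\dv(\mathcal{A}D\,\cdot)$ on $B(p,2R)$, where $\mathcal{A}$ is symmetric with eigenvalues in $[\mu^{-1},\mu]$, and let $\phi\geq0$ be smooth on this ball.
\begin{enumerate}
\item[(a)] There are $\alpha\in(0,1]$ and $C$, depending only on $n$ and $\mu$, such that $\mathcal{L}\phi\leq0$ implies $\av_{B(p,R)}\phi^\alpha\leq C\inf_{B(p,R)}\phi^\alpha$.
\item[(b)] For each $\tau>0$ there is $C=C(n,\mu,\tau)$ such that $\mathcal{L}\phi\geq0$ implies $\sup_{B(p,R/2)}\phi^\tau\leq C\av_{B(p,R)}\phi^\tau$.
\end{enumerate}
\end{lemma}

We can now prove the main result.

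\begin{theorem}\label{main}
Let $M^n$, $n\geq2$, have non-negative Ricci curvature, and let $\psi:\Sigma^n\to\Nn$ be a complete spacelike hypersurface with constant mean curvature $H$. If $\Sigma$ does not reach the future infinity, in particular if it is bounded away from the future infinity, then $H=1$ and $\Sigma$ is a slice.
\end{theorem}

\begin{proof}
A curve of finite $g$-length projects to a bounded subset of $M$. So $f$ has a positive lower bound along it, and its induced length is finite by \eqref{metrics}. Hence $g$ is complete, and $\Pi$ is a covering map. It remains to show that $H=1$ and that $f$ is constant.

By Theorem~\ref{angle}, $W\leq W_+$. All integrals below are taken with respect to $g$. Given $p$ and $R$, let $\chi$ be a cutoff function with values in $[0,1]$, equal to $1$ on $B(p,R)$, vanishing outside $B(p,2R)$, and with $|D\chi|\leq1/R$.

Suppose first that $H>1$. Multiply \eqref{eqw} by $\chi^{n+1}$ and integrate by parts to obtain
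\[
n(H-1)\int\chi^{n+1}f^{-n-1}\leq(n+1)W_+\int\chi^nf^{-n}|D\chi| .
\]
By H\"older's inequality and volume comparison,
\[
\int_{B(p,R)}f^{-n-1}\leq C\int|D\chi|^{n+1}\leq C'/R .
\]
Letting $R\to\infty$ gives a contradiction.

Suppose next that $H<1$. Consider the positive function
\[
P=v-Hu=\frac{W-H}{f}.
\]
By \eqref{second},
\begin{equation}\label{P}
\Delta P=\left(\|A\|^2-nH^2+\Ric_M(N^*,N^*)\right)v\geq0 .
\end{equation}
On the other hand, \eqref{eq} reads $\dv(WDf)=nP$. Testing it against $\chi$ and using the Bishop-Gromov inequality, we find $\av_{B(p,R)}P\leq2^nW_+/(nR)$. Fix $R=2^{n+2}W_+/n$. Then
\begin{equation}\label{small}
\av_{B(p,R)}P\leq1/4
\end{equation}
for every $p$ and after any scaling.

Fix $o\in\Sigma$ and let $0<\delta<1/(4R)$. Since $g$ is complete, the function $1/P+\delta\,d(o,\cdot)$ attains its minimum at some point $p$. Thus
\[
1/P(x)\geq1/P(p)-\delta\,d(p,x)\qquad\text{for all }x\in\Sigma .
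\]
This inequality is invariant under scaling, so we may arrange that $P(p)=1$. On $B(p,2R)$ we then have $P\leq m:=(1-2\delta R)^{-1}\leq2$. As $f(p)\leq W_+-H$, it follows that on this ball
\[
(1-H)/2\leq f\leq W_+-H+2R .
\]
So the operator $\dv(\mathcal{A}D\,\cdot)$ of \eqref{lap} is uniformly elliptic on $B(p,2R)$, with a constant independent of $\delta$. By \eqref{P}, the function $m-P$ is a supersolution, and it takes values in $[0,2]$. Lemma~\ref{harnack}(a) gives
\[
\av_{B(p,R)}(m-P)\leq2\av_{B(p,R)}(m-P)^\alpha\leq2C(m-1)^\alpha,
\]
with $C$ and $\alpha$ independent of $\delta$. The right side tends to $0$ with $\delta$, whereas the left side is at least $3/4$ by \eqref{small}. This is a contradiction.

We conclude that $H=1$. If $n=2$, then $W\leq W_+=1$, and $f$ is constant. Let $n\geq3$. The operator $\mathcal{L}=\dv(WD\,\cdot)$ is uniformly elliptic on all of $(\Sigma,g)$, and \eqref{eq} can be written as
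\[
\mathcal{L}f=\beta\,\frac{W|Df|^2}{f},\qquad\beta=\frac{nW}{W+1}\in\left[\tfrac32,n\right).
\]
Consequently $\mathcal{L}f^{-k}=k(k+1-\beta)f^{-k-2}W|Df|^2$, and so
\[
\mathcal{L}f\geq0,\qquad\mathcal{L}f^{-1/2}\leq0,\qquad\mathcal{L}f^{1-n}\geq0 .
\]
Apply Lemma~\ref{harnack}(b) to $f^{1-n}$ with $\tau=\alpha/(2n-2)$, and Lemma~\ref{harnack}(a) to $f^{-1/2}$. We obtain
\[
\sup_{B(p,R/2)}f^{-\alpha/2}\leq C\av_{B(p,R)}f^{-\alpha/2}\leq C'f(p)^{-\alpha/2},
\]
with $C'$ independent of $p$ and $R$. Hence $f_-=\inf f>0$ and $f_+=\sup f<\infty$.

The functions $\phi_1=f_+-f$ and $\phi_2=f_-^{1-n}-f^{1-n}$ are non-negative supersolutions of $\mathcal{L}$ with infimum zero. By Lemma~\ref{harnack}(a),
\[
\av_{B(o,R)}(\phi_1^\alpha+\phi_2^\alpha)\to0\qquad\text{as }R\to\infty .
\]
If $f_-<f_+$, the function $\phi_1^\alpha+\phi_2^\alpha$ would have a positive lower bound. Therefore $f$ is constant.
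\end{proof}

\begin{corollary}\label{flat}
For every $n\geq2$, a complete spacelike hypersurface of $\mathcal{H}^{n+1}$ with constant mean curvature on which $\g{x}{a}$ is bounded from above is one of the hypersurfaces $L_\tau$.
\end{corollary}

For Cauchy hypersurfaces, completeness and the height bound come for free.

\begin{theorem}\label{cauchy}
Let $M^n$, $n\geq2$, be complete with non-negative Ricci curvature. Every spacelike Cauchy hypersurface of $\Nn$ with constant mean curvature is a slice.
\end{theorem}

\begin{proof}
By Lemma~\ref{adm}(c) and Corollary~\ref{volume}, the hypersurface is complete. Being an entire graph over a complete manifold, it does not reach the future infinity. So Theorem~\ref{main} applies.
\end{proof}

Using part (b) of Lemma~\ref{adm} in the same argument, we obtain a result of Calabi-Bernstein type.

\begin{corollary}\label{entire}
Let $M^n$, $n\geq2$, be complete with non-negative Ricci curvature. Let $f>0$ be a smooth entire solution of \eqref{eq} on $M$, with $|Df|<1$ and $H\in\R$. Then either $f$ is constant and $H=1$, or there is a unit speed ray $\gamma$ with $f(\gamma(s))\geq s$ for all $s\geq0$. In particular, $f$ is constant if
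\[
\limsup_{x\to\infty}\frac{f(x)}{d(o,x)}<1 .
\]
This covers entire graphs that are bounded away from the past infinity, and entire graphs with bounded hyperbolic angle.
\end{corollary}

Theorem~\ref{main} contains the rigidity statements and the upper bound on $H$ in \cite[Theorems 3, 5 and 8]{AA}. Earlier extensions to higher dimensions imposed further conditions. Camargo, Caminha and de Lima \cite{CCL} treated hypersurfaces between two slices with $\|\nabla h\|$ integrable. Aledo, Rubio and Salamanca \cite[Theorem 14]{ARSa} treated hypersurfaces between two slices with bounded hyperbolic angle, when $M$ has parabolic universal cover and sectional curvature bounded from below. The subharmonic function $P$ is also used in \cite{ARSa}. Working near a point where such a function is almost maximal has a parallel in recent work on the critical Laplace equation under non-negative Ricci curvature; see Wei \cite{We} and the references there.

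\section{Examples. The role of the hypotheses}

Some restriction towards the future is necessary in Theorem~\ref{main}. The cones \eqref{cone} are complete, and they reach the future infinity over a single point of $\R^n$. A bound towards the past cannot take its place, because Montiel \cite[Corollary 12]{Mo} found complete examples in $\mathcal{H}^{n+1}$ with $H>1$ which are bounded away from the past infinity.

Completeness is also necessary. For each $H<1$, the function
\begin{equation}\label{hyp}
f(x)=\sqrt{1+|x|^2}-H
\end{equation}
solves \eqref{eq} on $\R^n$, and its graph is bounded away from the future infinity. Since $f(x)/|x|\to1$, the constant $1$ in Corollary~\ref{entire} is optimal. For $H=1$, a non-constant entire solution depending on one variable is obtained by solving $f'=\sqrt{1-(1+f^n)^{-2}}$ with $f(0)=1$.

Finally, for $n\geq3$ the condition $\Ric_M\geq0$ cannot be given up even on a compact set.

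\begin{theorem}\label{example}
Let $n\geq3$ and $2\sqrt{n-1}/n<H<1$. There is a complete manifold $M^n$, diffeomorphic to $\R^n$ and isometric outside a compact set to the exterior of a Euclidean ball, such that $\Nn$ contains a complete spacelike Cauchy hypersurface with constant mean curvature $H$ which is bounded away from the future infinity.
\end{theorem}

\begin{proof}
Choose a smooth function $w$ on $[1-H,\infty)$ with $w(y)=y+H$ near $y=1-H$, with $w>1$ for $y>1-H$, and with $w=W_+$ for large $y$. Let $f(r)$ solve $f'=\sqrt{1-w(f)^{-2}}$ and agree with $\sqrt{1+r^2}-H$ near $r=0$. Then $f\to\infty$ as $r\to\infty$.

For the metric $dr^2+\varrho(r)^2g_{\mathbb{S}^{n-1}}$ on $\R^n$, equation \eqref{eq} reads
\[
\left(\varrho^{n-1}\sqrt{w^2-1}\right)'=n\varrho^{n-1}\,\frac{w-H}{f},\qquad w=w(f).
\]
We take this linear equation as the definition of $\varrho>0$. By \eqref{hyp}, we may take $\varrho=r$ near $r=0$, so the metric is smooth. With $f$ as independent variable, the equation becomes
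\[
\frac{d}{df}\log\frac{\varrho^{n-1}\sqrt{w^2-1}}{f^{n-1}}=\frac{q(w)}{f\,(w^2-1)} .
\]
Since $q(W_+)=0$, for large $r$ the quotient $\varrho/f$ is constant, and hence so is $\varrho'$.

Fix $w$ on an initial interval $[1-H,y_0]$. The final value of $(\varrho')^{n-1}$ is then a fixed positive multiple of
\[
\exp\int_{y_0}^\infty\frac{q(w(y))}{w(y)^2-1}\,\frac{dy}{y}.
\]
The polynomial $q$ changes sign at $W_+>1$. By keeping $w$ slightly above or slightly below $W_+$ on a long interval, we can make the integral arbitrarily large with either sign. Interpolating linearly between two such choices, we can achieve $\varrho'=1$ for large $r$. The metric is then Euclidean outside a compact set.

We have $f\geq1-H$ and $\sup|Df|<1$. The graph is complete by \eqref{metrics}, since $W$ is bounded and $f$ grows at most linearly. As $M$ is complete, an inextendible timelike curve can be parametrized by $y\in(0,\infty)$. Along it, $y-f$ is negative for small $y$ and increases at a rate of at least $1-\sup|Df|$. So it vanishes exactly once, and the graph is a Cauchy hypersurface.
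\end{proof}

\end{document}
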